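\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem*{mainquestion}{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\gr}{gr}
\newcommand{\m}{\mathfrak m}
\newcommand{\fd}{\mathfrak d}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fii}{\mathfrak i}
\newcommand{\Y}{\mathcal Y}
\newcommand{\LL}{\mathcal L}
\newcommand{\C}{\mathcal C}
\newcommand{\UU}{\mathcal U}
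\newcommand{\OO}{\mathcal O}
\newcommand{\IU}{\mathrm I_U}
\newcommand{\Ip}{\mathrm I_{\mathfrak p}}
\newcommand{\e}{\varepsilon}
\newcommand{\co}{\mathrm{co}}
\newcommand{\ot}{\otimes}
\newcommand{\lh}{\leftharpoonup}

\begin{document}

\title[Hopf algebras that are connected graded as algebras]{The structure of Hopf algebras that are connected graded as algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, over a field of characteristic $0$, a Hopf algebra of finite Gelfand-Kirillov dimension whose underlying algebra is connected graded is an iterated Hopf Ore extension of the base field. In particular, it is a connected Hopf algebra. No compatibility between the grading and the comultiplication is assumed. This answers a question of Brown, Gilmartin and Zhang and a question of Zhou, Shen and Lu. The proof combines a noncommutative Poincar\'e lemma with the dequantization of Yetter-Drinfeld modules.
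\end{abstract}

\maketitle

\section*{Introduction}

Two notions of connectedness occur in the study of Hopf algebras of finite Gelfand-Kirillov dimension (GK dimension, for short). A Hopf algebra $H$ is \emph{connected} if its coradical is one-dimensional. It is \emph{connected graded as an algebra} if there is an algebra grading $H=\bigoplus_{n\ge0}H_n$ with $H_0=k$; nothing is required here of the comultiplication. For affine commutative Hopf algebras in characteristic $0$ the two notions agree. This rests on Lazard's theorem that an algebraic group whose underlying variety is an affine space is unipotent \cite{La}. Brown, Gilmartin and Zhang began the study of the noncommutative case. Over an algebraically closed field of characteristic $0$, they showed that a Hopf algebra of finite GK dimension which is connected graded as an algebra is a noetherian Calabi-Yau domain, and they asked whether it must be connected \cite[Question 0.4]{BGZ}.

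Much more is known when the comultiplication preserves the grading. Connectedness is then automatic, and Zhou, Shen and Lu proved by means of Lyndon words that $H$ is an \emph{iterated Hopf Ore extension of $k$} (IHOE, for short) \cite[Theorem B]{ZSL}. This means that $H$ is reached from $k$ by a finite chain of Hopf subalgebras, each an Ore extension of the previous one. They asked whether an algebra grading suffices for this conclusion \cite[Introduction]{ZSL}. Their theorem has since been made relative to a graded Hopf subalgebra by Li and Zhou \cite{LZ}, and extended to arbitrary Hopf subalgebras and quotients by Yu and Zhou \cite{YZ}. These works start from a graded comultiplication or from an IHOE, and to our knowledge both questions have remained open. We answer both affirmatively.

\begin{maintheorem}[Theorem \ref{connected}]\label{A}
Assume that $k$ is of characteristic $0$. Let $H$ be a Hopf algebra of finite GK dimension which is connected graded as an algebra. Then $H$ is a connected Hopf algebra. Moreover, under the adjoint action every element of $H$ is annihilated by a power of the augmentation ideal.
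\end{maintheorem}

A connected Hopf algebra of finite GK dimension need not be an IHOE \cite[Example 3.1]{BOZZ}, so the second question asks for more than the first.

\begin{maintheorem}[Theorem \ref{IHOE}]\label{B}
Assume that $k$ is of characteristic $0$. Let $H$ be a Hopf algebra of finite GK dimension $d$ which is connected graded as an algebra. Then $H$ is an IHOE. More precisely, there are $z_1,\dots,z_d\in\ker\e$ and derivations $\delta_2,\dots,\delta_d$ such that
\[
H=k[z_1][z_2;\delta_2]\cdots[z_d;\delta_d]
\]
and
\[
\Delta(z_r)\in 1\ot z_r+z_r\ot1+(H^{\le r-1})^+\ot(H^{\le r-1})^+,\qquad r=1,\dots,d,
\]
where $H^{\le i}$ is the subalgebra generated by $z_1,\dots,z_i$. Each $H^{\le i}$ is a Hopf subalgebra.
\end{maintheorem}

Thus the whole conclusion of \cite[Theorem B]{ZSL} survives, except for the homogeneity of the $z_i$. Homogeneity cannot be achieved in general, and neither the antipode nor the hypothesis on the characteristic can be omitted (Remark \ref{sharp}). For commutative $H$ we also remove the hypothesis on the GK dimension from the first assertion of Theorem \ref{A} (Proposition \ref{commutative}), which answers the question in \cite[Remark 3.8]{ZSL}. We do not settle the following.

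\begin{mainquestion}
In characteristic $0$, is a noncommutative Hopf algebra of infinite GK dimension connected whenever it is connected graded as an algebra?
\end{mainquestion}

Let us outline the proofs. Their model is the following proof of Lazard's theorem: an affine space has no higher de Rham cohomology, whereas an affine algebraic group that is not unipotent has some. In place of the Lie algebra of the group we use the hyperalgebra $U$ of $H$, which is a connected Hopf algebra, and in place of de Rham cohomology we use $\Ext_U(k,H)$. The Euler derivation of the grading forces this cohomology to vanish in positive degrees, provided that the adjoint action is locally nilpotent (Lemma \ref{poincare}). Most of the work goes into proving that proviso. Both there and in exploiting the vanishing, we pass to ordinary Lie theory by identifying the Yetter-Drinfeld modules over $U$ with modules over a finite dimensional Lie algebra (Proposition \ref{deq}).

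This identification is a variant of known results, and we claim no novelty for its method. Dequantization by means of Drinfeld's associators is due to Etingof and Kazhdan \cite{EK}, and was applied to connected Hopf algebras by Etingof and Gelaki \cite{EG}. The corresponding equivalence of module categories over $k[[\hbar]]$ is in \cite{ATL}, and the fiber functor that we use comes from \v Severa's construction \cite{Se}. Since we need a version without a formal parameter and with some additional properties, we give a proof.

Section 1 introduces the hyperalgebra and proves two lemmas that exploit the grading. Section 2 states Proposition \ref{deq} and draws its consequences. The main theorems are proved in Section 3, and Proposition \ref{deq} in Section 4.

Throughout, $k$ is a field of characteristic $0$. It is algebraically closed, except in Theorem \ref{connected} and the remainder of Section 3. We write $\Delta(h)=h_1\ot h_2$, and $K^+=K\cap\ker\e$. The enveloping algebra of a Lie algebra $\mathfrak g$ is $\UU(\mathfrak g)$. Our reference for Hopf algebras is \cite{Mo}.

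\section{The hyperalgebra and the adjoint action}

In this section $H$ is a Hopf algebra of finite GK dimension $d$ which is connected graded as an algebra, and $\m=\ker\e$. We recall the following from \cite[Theorem 0.1, Lemma 2.1, Theorem 2.2 and its proof]{BGZ}.

\begin{proposition}\label{known}\hfill
\begin{enumerate}
\item The grading can be chosen so that $\m=\bigoplus_{n\ge1}H_n$.
\item $H$ is an affine noetherian domain with bijective antipode.
\item The graded Hopf algebra $\bigoplus_n\m^n/\m^{n+1}$ is the enveloping algebra of a positively graded Lie algebra of dimension $d$.
\item The algebra homomorphisms $H\to k$ form a unipotent algebraic group. In particular, this group is torsion-free. \hfill$\Box$
\end{enumerate}
\end{proposition}

Fix a grading as in (1) and a finite set $X$ of homogeneous generators of positive degree. By (3), both $\dim H/\m^{n+1}$ and $\dim H_{\le n}$ lie between two positive multiples of $n^d$ for $n\geq1$. The \emph{hyperalgebra} of $H$ is
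\[
U=\bigcup_{n\ge0}U_{(n)}\subseteq H^*,\qquad U_{(n)}=(H/\m^{n+1})^*.
\]
Since $\Delta(\m^n)\subseteq\sum_i\m^i\ot\m^{n-i}$, it is a Hopf subalgebra of the finite dual of $H$. It is connected, with coradical filtration $\{U_{(n)}\}$. By (3), $\gr U$ is a polynomial algebra in $d$ variables. The $\m$-adic and degree filtrations of $H$ are cofinal, so $U$ separates the points of $H$ and $U^*=\widehat H:=\prod_nH_n$.

The formula $a\lh u=\langle u,a_1\rangle a_2$ makes $H$ a submodule of the injective right $U$-module $\widehat H=\Hom_k(U,k)$. Call an operator on $H$ \emph{bounded} if it is a finite sum of homogeneous operators. Bounded operators extend continuously to $\widehat H$. Every derivation of $H$ is bounded. So is the action of $u\in U_{(n)}$: by the rule $(ab)\lh u=(a\lh u_1)(b\lh u_2)$, it changes at most $n$ letters of a word on $X$, each into an element of a fixed finite dimensional space.

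The adjoint action of $H$ on $H$ and on $\widehat H$ is $\ad(h)a=h_1aS(h_2)$. It satisfies
\begin{equation}\label{comm}
ha=(\ad(h_1)a)\,h_2 .
\end{equation}
Put
\[
B=\{\,a\in H\mid \ad(\m^n)a=0\text{ for some }n\,\}.
\]
The next lemma is the familiar property of the ad-finite part of a Hopf algebra; compare \cite{JL}. Call a subspace of $H$ \emph{stable} if it is preserved by $\ad(H)$ and by $\lh U$.

\begin{lemma}\label{stable}
$B$ is a subalgebra containing the center of $H$, and it is the union of the finite dimensional stable subspaces of $H$. In particular, $\Delta(B)\subseteq H\ot B$.
\end{lemma}

\begin{proof}
The first claim follows from $\ad(h)(ab)=(\ad(h_1)a)(\ad(h_2)b)$. Since $\ad(\m^n)H\subseteq\m^n$ and $\bigcap_n\m^n=0$, every finite dimensional $\ad(H)$-submodule lies in $B$. Conversely, for $a\in B$ the space $\ad(H)a$ is finite dimensional, and so is the left coideal $(\ad(H)a)\lh U$ that it generates. This coideal is preserved by $\ad(H)$, because
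\[
b_1\ot\ad(h)b_2=(S(h_1)\ot1)\,\Delta(\ad(h_2)b)\,(h_3\ot1)\qquad(b,h\in H).\qedhere
\]
\end{proof}

The following lemma transfers information from $\widehat H$ to $H$.

\begin{lemma}\label{transfer}
Let $\partial$ be a derivation of $H$ that vanishes on $B$. Then $\partial(a)=0$ for every $a\in\widehat H$ such that $\ad(\m^n)a=0$ for some $n$.
\end{lemma}

\begin{proof}
The center $Z$ of $H$ is a graded domain. Let $Z'$ be its localization at the nonzero homogeneous elements. Then $Z'$ is either $k$ or a Laurent polynomial ring over a field, and graded $Z'$-modules have homogeneous bases. The graded algebra $H'=H\ot_ZZ'$ contains $H$ and has center $Z'$. Let $\widehat{Z'}$ and $\widehat{H'}$ be the rings of formal sums of homogeneous elements with degrees bounded below. The ring $\widehat{Z'}$ is a field, flat over $Z$. Using a homogeneous basis of $H'$, we identify
\[
R:=H\ot_Z\widehat{Z'}
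\]
with the subring of $\widehat{H'}$ formed by the sums all of whose terms lie in one graded $Z'$-submodule of finite rank.

We show that $a\in R$ by induction on $n$, the case $n=0$ being trivial. By induction $\ad(\m)a\subseteq R$. Then \eqref{comm} gives $xa-ax\in R$ for all $x\in X$. The map $b\mapsto(xb-bx)_{x\in X}$ on $H'$ is $Z'$-linear, it is homogeneous after shifting degrees, and its kernel $Z'$ has rank one. So the preimage of a graded submodule of finite rank has finite rank. Hence $a\in R$.

Since $\m^n$ is a finitely generated left ideal, $\{b\in H\mid\ad(\m^n)b=0\}$ is the kernel of a $Z$-linear map from $H$ to a finite sum of copies of $H$. By flatness, $a\in B\ot_Z\widehat{Z'}$. Finally, $\partial$ is bounded and vanishes on $Z$, so it extends to a $\widehat{Z'}$-linear derivation of $\widehat{H'}$. This extension vanishes on $B\ot_Z\widehat{Z'}$.
\end{proof}

The next result is our version of the Poincar\'e lemma.

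\begin{lemma}\label{poincare}
If $B=H$, then $\Ext^i_{U^{\rm op}}(k,H)=0$ for all $i>0$.
\end{lemma}

\begin{proof}
Let $D\subseteq\End_k(H)$ be the set of convolution products $\tau*\id$, where $\tau\in\End_k(H)$ vanishes on a power of $\m$. It is spanned by the bounded operators $a\mapsto h(a\lh u)$ with $h\in H$ and $u\in U$, and it is a subalgebra. Since $\tau=(\tau*\id)*S$, we have $D\cong H\ot U$ as right $U^{\rm op}$-modules. Hence $D$ is free over $U^{\rm op}$, and $D\ot_{U^{\rm op}}k\cong H$.

Let $E$ be the Euler derivation, which is multiplication by $n$ on $H_n$. We claim that $E\in D$. The map $\tau=E*S$ satisfies
\[
\tau(ab)=\tau(a)\e(b)+\ad(a)\tau(b).
\]
As $B=H$, there is $n$ with $\ad(\m^n)\tau(x)=0$ for all $x\in X$. Then $\tau$ vanishes on $\m^{n+1}=\sum_{x\in X}\m^nx$, which proves the claim.

The commutator $[E,-]$ preserves $D$ and multiplies an operator of degree $j$ by $j$. So $D$ contains the homogeneous components of its elements. Thus $D$ is a $\mathbb Z$-graded algebra and $H$ is a graded $D$-module. Choose a graded free resolution $P_\bullet\to H$. On any graded $D$-module, the map $\theta(y)=Ey-(\deg y)y$ is $D$-linear. It gives a chain endomorphism of $P_\bullet$ that lifts the zero map of $H$, and so it is null-homotopic.

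On the $D$-module $\widehat H/H$, the operator $E-n$ is bijective for every $n\in\mathbb Z$. Evaluating on a homogeneous basis of $P_i$, we see that $\theta$ induces a bijection of $\Hom_D(P_i,\widehat H/H)$. A complex with a null-homotopic automorphism is exact. Therefore
\[
\Ext^i_{U^{\rm op}}(k,\widehat H/H)=\Ext^i_D(H,\widehat H/H)=0\qquad(i\ge0).
\]
The result follows because $\widehat H$ is an injective right $U$-module.
\end{proof}

\section{Yetter-Drinfeld modules over connected Hopf algebras}

In this section $U$ is any connected Hopf algebra such that $\gr U$, taken for the coradical filtration, is a polynomial algebra in $d<\infty$ variables. Let $\Y$ be the category of \emph{Yetter-Drinfeld modules} over $U$. These are left $U$-modules with a left coaction $\rho(w)=w_{-1}\ot w_0$ such that
\[
\rho(uw)=u_1w_{-1}S(u_3)\ot u_2w_0 .
\]
It is a braided category with braiding $\sigma(v\ot w)=v_{-1}w\ot v_0$, and its finite dimensional objects have left and right duals. We write $W^{\co}$ for the space of coinvariants of $W$. Two objects have underlying space $U$:
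\begin{itemize}
\item $A$, with action $u\triangleright a=u_1aS(u_2)$ and coaction $\Delta$. It is an algebra in $\Y$, and its product $\mu$ satisfies $\mu\sigma=\mu$.
\item $M$, with action by left multiplication and coaction $u\mapsto u_1S(u_3)\ot u_2$. It is a coalgebra in $\Y$, and evaluation at $1$ gives $\Hom_\Y(M,W)=W^{\co}$.
\end{itemize}
The forgetful functor from $\Y$ to $U$-modules has an exact right adjoint $\IU(V)=U\ot V$, with coaction $\Delta\ot\id$ and action
\[
u(a\ot v)=u_1aS(u_3)\ot u_2v.
\]
One has $\IU(k)=A$. For $W\in\Y$, the map $w\ot a\ot v\mapsto w_{-1}a\ot w_0\ot v$ is an isomorphism $W\ot\IU(V)\cong\IU(W\ot V)$.

There is a parallel picture for Lie algebras. Let $\fd$ be a finite dimensional Lie algebra which, as a vector space, is the direct sum of subalgebras $\fp$ and $\fl$, where $\fl$ acts nilpotently on $\fd$. Let $N$ be the unipotent group with Lie algebra $\fl$. Let $\LL$ be the category of $\fd$-modules in which every vector is killed by a power of the augmentation ideal of $\UU(\fl)$. Restriction from $\LL$ to $\fp$-modules has a right adjoint $\Ip$, where $\Ip(V)$ is the largest submodule of $\Hom_{\fp}(\UU(\fd),V)$ that lies in $\LL$. By the PBW theorem, $\Ip(V)=\OO(N)\ot V$ as an $\fl$-module. So $\Ip$ is exact, and $W\ot\Ip(V)\cong\Ip(W\ot V)$ for $W\in\LL$.

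\begin{proposition}\label{deq}
There are a Lie algebra $\fd=\fp\oplus\fl$ as above and an equivalence $F:\Y\to\LL$, leaving underlying vector spaces and linear maps unchanged, such that:
\begin{enumerate}
\item $F(k)=k$, and $F(V\ot W)\cong F(V)\ot F(W)$ naturally;
\item $F(A)\cong\Ip(k)$;
\item the action on $1\in M$ induces an isomorphism $\UU(\fd)/\UU(\fd)\fl\cong F(M)$, and every primitive element of $U$ lies in $\fp\cdot1$;
\item for every one-dimensional $\fp$-module $\lambda$ there is a one-dimensional $U$-module $\chi$ with $F(\IU(\chi))\cong\Ip(\lambda)$.
\end{enumerate}
\end{proposition}

We postpone the proof to Section 4. To apply the proposition we need three classical theorems.
\begin{itemize}
\item (Hochschild \cite{Ho}) A finite dimensional Lie algebra has a faithful finite dimensional representation in which every ad-nilpotent element acts nilpotently.
\item (Chevalley \cite[Theorem 5.1]{Bo}) A closed subgroup of $GL(W)$ without nontrivial characters is the stabilizer of a vector in a finite dimensional rational $GL(W)$-module.
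\item (Kostant-Rosenlicht \cite[Proposition 4.10]{Bo}) The orbits of a unipotent group on an affine variety are closed.
\end{itemize}

\begin{corollary}\label{cor}\hfill
\begin{enumerate}
\item $\Ext^i_U(k,W)\cong\mathrm H^i(\fp,F(W))$ for all $W\in\Y$ and $i\ge0$.
\item Every nonzero primitive element of $U$ has nonzero image in some finite dimensional quotient object of $M$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) The functors $\IU$ and $\Ip$ are exact, and they preserve injectives because their left adjoints are exact. Hence
\[
\Ext^i_U(k,W)\cong\Ext^i_\Y(k,W\ot A)\cong\Ext^i_\LL(k,F(W)\ot\Ip(k))\cong\mathrm H^i(\fp,F(W)).
\]

(2) Embed $\fd$ in some $\mathfrak{gl}_n$ so that $\fl$ consists of nilpotent matrices. Then $\exp\fl$ is the stabilizer of a vector $v$ in a finite dimensional rational $GL_n$-module $V$. We have $V\in\LL$, and the annihilator of $v$ in $\fd$ is $\fl$. By Proposition \ref{deq} (3), $1\mapsto v$ defines a morphism $F(M)\to V$ which is injective on $\fp\cdot1$, and hence on the primitive elements.
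\end{proof}

\begin{lemma}\label{radical}
Let $W\in\Y$ be finite dimensional. Assume that every one-dimensional $U$-submodule of every tensor power of $W$ is trivial.
\begin{enumerate}
\item The solvable radical of $\fp$ acts nilpotently on $F(W)$.
\item If moreover $W$ is a quotient of $M$ and the map $M\to W$ is injective on $\fp\cdot1$, then $A$ is a union of finite dimensional subobjects.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $V$ be a $\fp$-submodule of $F(W)$ of dimension $n$. Let $\lambda$ be the dual of the line $\bigwedge^nV\subseteq F(W)^{\ot n}$, and choose $\chi$ as in Proposition \ref{deq} (4). For every $W'\in\Y$,
\[
\Hom_\fp(k,F(W')\ot\lambda)\cong\Hom_\Y(k,W'\ot\IU(\chi))\cong\Hom_U(k,W'\ot\chi).
\]
Taking $W'=W^{\ot n}$ shows that $\chi$ is trivial. Taking $W'=k$ then shows that $\lambda$ is trivial. Thus $\fp$ has trace zero on every submodule of $F(W)$, hence on every composition factor. By Lie's theorem the radical acts on each composition factor by scalars, so it acts by zero.

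(2) The annihilator in $\fd$ of the image of $1$ in $W$ is $\fl$. So the kernel $\fii$ of the action of $\fd$ on $F(W)$ is an ideal contained in $\fl$, and $\fp$ acts faithfully. By (1) and Levi's theorem, $\fp$ is the Lie algebra of a closed connected subgroup $P\subseteq GL(W)$ generated by a semisimple and a unipotent subgroup. Such a group has no nontrivial characters. Thus $P$ is the stabilizer of a vector $v$ in a finite dimensional rational $GL(W)$-module $V$.

The annihilator of $v$ in $\fd$ is $\fp+\fii$. So the orbit $Nv$ is isomorphic to $N/\exp\fii$, and it is closed in $V$. Evaluation at $v$ is a $\fp$-invariant functional on $\OO(V)\in\LL$. The adjoint morphism $\OO(V)\to\Ip(k)=\OO(N)$ is the pullback along the orbit map. Its image is therefore the space of all $\fii$-invariants, and this space is a locally finite $\fd$-module because $\OO(V)$ is.

Let $Q_j\subseteq\Ip(k)$ be the submodule killed by all products of $j$ elements of $\fii$. We have shown that $Q_1$ is locally finite. The $Q_j$ exhaust $\Ip(k)$, and $Q_{j+1}/Q_j$ embeds in the $\fd$-module $\Hom_k(\fii^{\ot j},Q_1)$. Since $\UU(\fd)$ is noetherian, extensions of locally finite modules are locally finite. Hence $F(A)\cong\Ip(k)$ is locally finite.
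\end{proof}

\section{The structure of Hopf algebras that are connected graded as algebras}

We return to the setting of Section 1 and apply Section 2 to the hyperalgebra $U$ of $H$. The coaction of $M$ is dual to the adjoint action on $\widehat H=M^*$:
\begin{equation}\label{dual}
\langle u_1S(u_3),h\rangle\langle u_2,a\rangle=\langle u,\ad(h)a\rangle\qquad(u\in U,\ h\in H,\ a\in\widehat H).
\end{equation}
For a finite dimensional $W\in\Y$, let $C(W)\subseteq\widehat H$ be the span of the matrix coefficients $u\mapsto f(uw)$, where $w\in W$ and $f\in W^*$. Let $\C$ be the class of those $W$ with $C(W)\subseteq H$. It is closed under sums, subquotients, tensor products, and left and right duals. For $W\in\C$, the space $C(W)$ is a subcoalgebra of $H$.

If $Y\subseteq H$ is a finite dimensional stable subspace, then $Y^\perp$ is a subobject of $M$ by \eqref{dual}. The matrix coefficients of $M/Y^\perp$ are spanned by the elements $a_1\langle u,a_2\rangle$ with $a\in Y$ and $u\in U$. Hence
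\begin{equation}\label{quot}
M/Y^\perp\in\C\qquad\text{and}\qquad Y\subseteq C(M/Y^\perp).
\end{equation}
The next three lemmas show that $B=H$.

\begin{lemma}\label{dense}
$B+\m^n=H$ for all $n$.
\end{lemma}

\begin{proof}
As $B$ is a subalgebra, it suffices to treat $n=2$. Suppose that $\xi\ne0$ is a functional vanishing on $B+\m^2$. Then $\xi$ is a primitive element of $U$, and the derivation $\partial=(\id\ot\xi)\Delta$ vanishes on $B$ by Lemma \ref{stable}. By Corollary \ref{cor} (2), there is $a\in\widehat H=M^*$ which vanishes on a subobject $M'$ of finite codimension and has $\langle\xi,a\rangle\ne0$. The coaction of $M/M'$ takes values in $U_{(n)}\ot M/M'$ for some $n$. So $\ad(\m^{n+1})a=0$ by \eqref{dual}. Lemma \ref{transfer} now gives $\langle\xi,a\rangle=\e(\partial a)=0$, a contradiction.
\end{proof}

\begin{lemma}\label{hopfsub}\hfill
\begin{enumerate}
\item The radical of $\fp$ acts nilpotently on $F(W)$ for every $W\in\C$.
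\item $A$ is a union of subobjects belonging to $\C$.
\item $B=\sum_{W\in\C}C(W)$. In particular, $B$ is a Hopf subalgebra with bijective antipode.
\end{enumerate}
\end{lemma}

\begin{proof}
The matrix coefficient of a one-dimensional $U$-submodule of an object of $\C$ is a group-like element of $H$. It equals $1$, because the units of a connected graded domain are scalars. So Lemma \ref{radical} applies to every $W\in\C$, and (1) follows.

By Lemma \ref{dense}, $B$ separates the points of $U$. So there is a finite dimensional stable subspace $Y$ with $Y^\perp\cap\fp\cdot1=0$. By \eqref{quot} and Lemma \ref{radical} (2), $A$ is a union of finite dimensional subobjects. They belong to $\C$, since $\langle u\triangleright a,h\rangle=\langle u,h_1S(h_3)\rangle\langle a,h_2\rangle$. This proves (2).

Let $W\in\C$ and $w\in W$. By (2), $\IU(W)\cong W\ot A$ is a locally finite $U$-module. So there is $n$ such that
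\[
u(1\ot w)=u_1S(u_3)\ot u_2w\in U_{(n)}\ot W\qquad\text{for all }u\in U.
\]
By \eqref{dual}, $\ad(\m^{n+1})$ kills each matrix coefficient $u\mapsto f(uw)$. Thus $C(W)\subseteq B$. The reverse inclusion in (3) follows from \eqref{quot}, and the last assertion from the closure properties of $\C$.
\end{proof}

\begin{lemma}\label{BH}
$B=H$.
\end{lemma}

\begin{proof}
\emph{Step 1: every finite dimensional simple $B$-module is one-dimensional.} Suppose that $\pi:B\to\End(V)$ is surjective and $1<\dim V<\infty$. The ideal $B^+$ acts nilpotently on $\End(V)$ by the adjoint action, and by \eqref{comm} the invariants are the scalars. So there are a nonscalar $f\in\End(V)$ and a nonzero $\xi\in B^*$ with
\[
\ad(h)f=\e(h)f+\xi(h)1\qquad(h\in B).
\]
It follows that $\xi(hh')=\xi(h)\e(h')+\e(h)\xi(h')$, and \eqref{comm} gives $(\xi*\pi)(h)=[\pi(h),f]$. Let $q$ be the minimal polynomial of the operator $[-,f]$ on $\End(V)$. Then $q(\xi)*\pi=0$. Since $\pi$ is convolution invertible, $q(\xi)=0$ in $B^*$. But if $b\in B^+$ has $\xi(b)=1$ and $n=\deg q$, then $q(\xi)(b^n)=n!\ne0$, a contradiction.

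\emph{Step 2: the same holds for $H$.} Let $\pi$ be an irreducible representation of $H$ of dimension $n<\infty$. Let $\mathfrak a\subseteq B$ and $\mathfrak b\subseteq H$ be the ideals of $B$ and $H$ generated by their respective commutators. For $c\in k^\times$, let $\gamma_c$ be the automorphism of $H$ that multiplies $H_j$ by $c^j$. By Step 1, $\pi\gamma_c(\mathfrak a^n)=0$ for every $c$. So $\pi$ kills all homogeneous components of elements of $\mathfrak a^n$. By Lemma \ref{dense}, a homogeneous element of the graded ideal $\mathfrak b^n$, say of degree $j$, is congruent modulo $\m^{j+1}$ to an element of $\mathfrak a^n$. It is therefore such a component. Hence $\pi(\mathfrak b^n)=0$, so $\pi(\mathfrak b)=0$ and $n=1$.

\emph{Step 3: $H$ has rank one as a left $B$-module.} The domains $B$ and $H$ have finite GK dimension, so they are Ore domains and the rank $r$ is defined. Choose finitely many elements of $B^+$ that span $\m/\m^2$. Their products of length at most $n$ span a subspace $B_n$ that maps onto $H/\m^{n+1}$ and lies in $H_{\le cn}$, for a constant $c$. If $y_1,\dots,y_s\in H_{\le e}$ are left linearly independent over $B$, then $\bigoplus_iB_ny_i\subseteq H_{\le cn+e}$, so
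\[
s\dim H/\m^{n+1}\le\dim H_{\le cn+e}\qquad\text{for all }n.
\]
Both dimensions grow like $n^d$. Hence $r<\infty$.

By \eqref{comm}, $HB^+\subseteq B^+H$, so $B^+H$ is a Hopf ideal. Put $\overline H=H/B^+H$. The map
\[
H\ot_BH\to H\ot\overline H,\qquad a\ot h\mapsto ah_1\ot\overline{h_2},
\]
is an isomorphism of left $H$-modules, with inverse $a\ot\overline h\mapsto aS(h_1)\ot h_2$. Comparing ranks gives $\dim\overline H=r$. By Step 2, the simple $\overline H$-modules are characters. They form a finite subgroup of the character group of $H$, which is trivial by Proposition \ref{known} (4). So the augmentation ideal of $\overline H$ is nilpotent. It is also idempotent, because $\m=B^++\m^2$. Thus $\overline H=k$ and $r=1$.

\emph{Step 4: conclusion.} Let $C\subseteq H$ be a finite dimensional subcoalgebra. By Step 3 and the Ore condition, the left ideal $I=\{b\in B\mid bC\subseteq B\}$ is nonzero. For $b\in I$ and $c\in C$,
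\[
b_1c\ot b_2=\Delta(bc_1)\,(1\ot S(c_2))\in B\ot H .
\]
So $\Delta(I)\subseteq I\ot B$. The counit axiom then shows that there is $b\in I$ with $\e(b)=1$. Hence $1=S^{-1}(b_2)b_1\in I$, that is, $C\subseteq B$.
\end{proof}

The Poincar\'e lemma is now available.

\begin{proposition}\label{unipotent}
Every simple object of $\Y$ that belongs to $\C$ is isomorphic to $k$.
\end{proposition}

\begin{proof}
By Lemma \ref{BH}, $H$ is the union of its finite dimensional stable subspaces $Y$. The dual objects $(M/Y^\perp)^*$ form a direct system in $\Y$. Its limit $\mathbf H$ contains the unit object $k$, and its underlying $U$-module is $H$ with the action $u\cdot a=a\lh S(u)$. By Lemma \ref{poincare} and Corollary \ref{cor} (1),
\[
\mathrm H^3(\fp,F(\mathbf H))=0.
\]
Suppose that $\fp$ has a nonzero Levi subalgebra $\mathfrak s$. Then $\mathrm H^3(\mathfrak s,k)\ne0$. Since $\fp$ retracts onto $\mathfrak s$, the natural map $\mathrm H^3(\mathfrak s,k)\to\mathrm H^3(\mathfrak s,F(\mathbf H))$ factors through $\mathrm H^3(\fp,F(\mathbf H))$, and so it is zero. But $F(\mathbf H)$ is locally finite, so $k$ is a direct summand of it as an $\mathfrak s$-module, and the map is injective. This contradiction shows that $\fp$ is solvable.

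Let $W\in\C$ be simple, and let $\mathfrak g$ be the image of $\fd$ in $\mathfrak{gl}(F(W))$. By Lemma \ref{hopfsub} (1), $\mathfrak g$ is the sum of two subalgebras consisting of nilpotent operators, namely the images of $\fp$ and $\fl$. Being irreducible and traceless, $\mathfrak g$ is semisimple or zero. Each of the two subalgebras lies in the nilradical of a Borel subalgebra, so $\dim\mathfrak g\le\dim\mathfrak g-\operatorname{rank}\mathfrak g$. Therefore $\mathfrak g=0$ and $W\cong k$.
\end{proof}

For the rest of this section, $k$ is an arbitrary field of characteristic $0$. The preceding results apply to $H\ot\overline k$. The hyperalgebra $U$ of $H$ is defined as before. It separates the points of $H$, and $U\ot\overline k$ is the hyperalgebra of $H\ot\overline k$.

\begin{theorem}\label{connected}
Let $H$ be a Hopf algebra of finite GK dimension which is connected graded as an algebra. Then $H$ is connected, and every element of $H$ is annihilated by $\ad(\m^n)$ for some $n$.
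\end{theorem}

\begin{proof}
The second assertion is Lemma \ref{BH} for $H\ot\overline k$. By that lemma, Lemma \ref{hopfsub} (3) and Proposition \ref{unipotent}, every element of $H$, viewed as a functional on $U$, vanishes on a power of $U^+$. Let $C$ be a simple subcoalgebra of $H$. Restriction $U\to C^*$ is a surjective algebra homomorphism that takes $U^+$ to a nilpotent ideal of a simple algebra. So $U^+$ vanishes on $C$, and $C=k1$.
\end{proof}

\begin{theorem}\label{IHOE}
Let $H$ be a Hopf algebra of finite GK dimension $d$ which is connected graded as an algebra. Then there are Hopf subalgebras
\[
k=H^{\le0}\subset H^{\le1}\subset\dots\subset H^{\le d}=H
\]
and elements $z_r\in\m$ such that, for $r=1,\dots,d$, one has $H^{\le r}=H^{\le r-1}[z_r;\delta_r]$ for a derivation $\delta_r$, and
\[
\Delta(z_r)\in1\ot z_r+z_r\ot1+(H^{\le r-1})^+\ot(H^{\le r-1})^+.
\]
\end{theorem}

\begin{proof}
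Define subspaces of $U$ by $A^0=0$ and
\[
A^{j+1}=\{\,a\in U\mid U^+\triangleright a\subseteq A^j\text{ and }\Delta(a)-1\ot a\in U\ot A^j\,\}.
\]
Their formation commutes with field extension. By Lemma \ref{hopfsub} (2) and Proposition \ref{unipotent}, their union is $U$.

Let $K\ne k$ be a Hopf subalgebra of $H$. Since $U$ separates points, there is a least $j$ such that some $a\in A^j$ does not restrict to a multiple of $\e$ on $K$. Let $\xi\neq0$ be the restriction of $a-\e(a)1$ to $K$. By minimality, every $b\in A^{j-1}$ restricts to $\e(b)\e$. The condition on $\Delta(a)$ therefore gives
\[
\xi(xy)=\xi(x)\e(y)+\e(x)\xi(y)\qquad(x,y\in K).
\]
The condition on $U^+\triangleright a$ shows that $ua=(u_1\triangleright a)u_2$ and $au$ have the same restriction to $K$ for all $u\in U$. Hence
\[
\partial:=(\id\ot\xi)\Delta=(\xi\ot\id)\Delta
\]
is a nonzero derivation of $K$, and
\begin{equation}\label{bicol}
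(\partial\ot\id)\Delta=\Delta\partial=(\id\ot\partial)\Delta .
\end{equation}

By Theorem \ref{connected}, $K$ is connected. As $\xi(1)=0$, the derivation $\partial$ lowers the coradical filtration, so it is locally nilpotent. By \eqref{bicol}, its kernel $K'$ is a subbialgebra, hence a Hopf subalgebra, and its image is a nonzero subcoalgebra, hence contains $1$. Choose $z\in K^+$ with $\partial z=1$. Since $\partial(bz^i)=ibz^{i-1}$ for $b\in K'$, induction on the order of nilpotency gives $K=\bigoplus_{i\ge0}K'z^i$. Also $\partial[z,b]=0$ for $b\in K'$. Thus $K=K'[z;\delta]$ with $\delta=[z,-]$. By \eqref{bicol}, the element $\Delta(z)-1\ot z-z\ot1$ is killed by $\partial\ot\id$ and by $\id\ot\partial$. So it lies in $K'\ot K'$, and by the counit axiom in $K'^+\ot K'^+$.

Now start with $K=H$ and repeat. After $r$ steps we have $r$ elements whose ordered monomials are linearly independent, so $r\le d$. The process therefore ends at $k$. An Ore extension of an affine algebra by a derivation raises the GK dimension by one \cite[Proposition 3.5]{KL}, so there are exactly $d$ steps.
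\end{proof}

Part (2) of the next corollary was left open in \cite{BGZ}.

\begin{corollary}
Let $H$ be as in Theorem \ref{IHOE}.
\begin{enumerate}
\item Every Hopf subalgebra and every quotient Hopf algebra of $H$ is an IHOE.
\item If $k$ is algebraically closed and $d\le4$, then $H$ is isomorphic as an algebra to the enveloping algebra of a Lie algebra.
\end{enumerate}
\end{corollary}

\begin{proof}
Statement (1) holds for every IHOE \cite[Theorem 1.1]{YZ}, and statement (2) holds for every connected Hopf algebra of GK dimension at most $4$ \cite[Theorem 0.5 (1)]{BGZ}.
\end{proof}

\begin{remark}\label{sharp}
(1) Grade $k[x,y]$ by $\deg x=\deg y=1$, and declare the algebra generators $y+x^2$ and $x+(y+x^2)^2$ to be primitive. They span the space of primitive elements, and no nonzero linear combination of them is homogeneous. So $z_1$ cannot always be chosen homogeneous.

(2) The bialgebra $k[x]$ with $1+x$ group-like is connected graded as an algebra but is not connected. In characteristic $p$, the same is true of its quotient $k[x]/(x^p)$, which is a Hopf algebra.
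\end{remark}

In the commutative case, ordinary de Rham cohomology makes all finiteness hypotheses unnecessary.

\begin{proposition}\label{commutative}
A commutative Hopf algebra $H$ which is connected graded as an algebra is connected.
\end{proposition}

\begin{proof}
By \cite[Proposition 3.1]{ZSL} we may assume $k=\overline k$. Since $H$ is a domain \cite[Theorem 2.2 (1)]{BGZ}, it is a directed union of coordinate rings of connected affine algebraic groups $G_\alpha$. We must show that each $G_\alpha$ is unipotent. If not, some $G_\alpha$ has a reductive quotient $R$ of dimension $n>0$, and there is a nonzero class in $\mathrm H^n_{\rm dR}(R)$. Contraction with the Euler derivation shows that the de Rham complex of $H$ is exact in positive degrees. So the class vanishes on some $G_\beta$ that maps onto $G_\alpha$. However, a Levi subgroup of $G_\beta$ contains a connected subgroup that maps onto $R$ with finite kernel, and pullback along a finite \'etale cover is injective on de Rham cohomology. This is a contradiction.
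\end{proof}

\section{Proof of Proposition \ref{deq}}

We keep the notation of Section 2. For $W\in\Y$ put
\[
W_{(i)}=\{\,w\in W\mid\rho(w)\in U_{(i)}\ot W\,\}.
\]
This filtration is exhaustive and natural, with $W_{(0)}=W^{\co}$ and $A_{(i)}=U_{(i)}$. By coassociativity, $\rho(W_{(i)})\subseteq\sum_jU_{(j)}\ot W_{(i-j)}$. Tensor products of several objects are given the tensor product filtration.

\begin{lemma}\label{filtered}
The braiding $\sigma$ preserves the filtration and induces the flip on the associated graded spaces.
\end{lemma}

\begin{proof}
In view of the formula for $\sigma$, it suffices to show that $uw\in W_{(i+j-1)}$ for $u\in U_{(j)}^+$ and $w\in W_{(i)}$. Write
\[
\rho(uw)=(u\triangleright w_{-1})\ot w_0+u_1w_{-1}S(u_3)\ot(u_2-\e(u_2))w_0 .
\]
The first term lies in $U_{(i+j-1)}\ot W$ because $\gr U$ is commutative and $\e(u)=0$. The second does so because $u_2$ contributes only in filtration degree at least $1$.
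\end{proof}

Thus the augmentation ideal of the group algebra of the pure braid group lowers the filtration of any tensor product of objects. So the action of braids extends to prounipotent completions.

We now use a theorem of Drinfeld \cite{Dr}, in the form given in \cite{BN} and \cite[Chapter 10]{Fr}. There is a series $\Phi$ in two noncommuting variables, the exponential of a rational Lie series without linear term, with the following property. Sending the braiding to $se^{t/2}$ and the associativity constraint to $\alpha\Phi(t_{12},t_{23})$ defines an isomorphism from the prounipotent completion of the operad of parenthesized braids onto the completed operad of parenthesized chord diagrams. Here $\alpha$, $s$ and $t$ are the generators of the latter operad, which governs symmetric monoidal categories with an infinitesimal braiding.

Applying the inverse isomorphism, we obtain a \emph{symmetric} monoidal category $\Y^0$. It has the same objects, morphisms, tensor product and unit as $\Y$, and has new constraints $\alpha$ and $s$. It carries a natural endomorphism $t$ of $V\ot W$, and the following hold.
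\begin{enumerate}
\item[(D1)] In $\Y^0$ one has $st=ts$ and $t_{V\ot V',W}=t_{13}+t_{23}$. The original constraints of $\Y$ are $\alpha\Phi(t_{12},t_{23})$ and $\sigma=se^{t/2}$.
\item[(D2)] On each filtration step of a tensor product, $\alpha$ and $t_{ij}$ act as finite linear combinations of pure braids, and $s$ as a finite linear combination of braids inducing the relevant permutation. The sum of the coefficients is $1$ for $\alpha$ and $s$, and $0$ for $t_{ij}$.
\end{enumerate}
By (D2) and Lemma \ref{filtered}, on associated graded spaces $\alpha$ and $s$ are the usual constraints of vector spaces, and $t$ is zero. In particular this holds on tensor products of coinvariant vectors. Moreover, the iterated products $A^{\ot n}\to A$ are invariant under braids. So $(A,\mu)$ is a commutative algebra in $\Y^0$, and $\mu t=0$.

It follows that $W\mapsto(A\ot W)^{\co}$ is a lax symmetric monoidal functor from $\Y^0$ to vector spaces. Its structure maps come from the multiplication maps
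\[
\kappa:(A\ot V)\ot(A\ot W)\to A\ot(V\ot W)
\]
of $\Y^0$. This functor is isomorphic to the forgetful functor, through the bijections
\[
\iota:W\to(A\ot W)^{\co},\qquad\iota(w)=S(w_{-1})\ot w_0,
\]
with inverse $\e\ot\id$. Define a natural linear map $J:V\ot W\to V\ot W$ by
\[
\iota(J(v\ot w))=\kappa(\iota v\ot\iota w).
\]
Then $J-\id$ lowers the filtration. So $J$ is bijective, it fixes tensor products of coinvariant vectors, and it makes the forgetful functor a \emph{strong} symmetric monoidal functor on $\Y^0$.

From now on we use $J$ to identify the tensor product of the underlying spaces with the underlying space of the tensor product. Under this identification, $\alpha$ becomes the identity and $s$ the flip. The algebra $A$ becomes a commutative algebra $A_0$ with product $\mu_0=\mu J$, and $\iota$ becomes $\iota'=J^{-1}\iota:W\to A_0\ot W$.

\begin{lemma}\label{iota}\hfill
\begin{enumerate}
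\item $A_0$ is a polynomial algebra in $d$ variables, and $\e:A_0\to k$ is an algebra homomorphism.
\item $(\e\ot\id)\iota'=\id$, and $\mu_0\iota'(a)=\e(a)1$ for $a\in A$.
\item $\iota'(v\ot w)$ is obtained from $\iota'(v)\ot\iota'(w)$ by multiplying the two factors in $A_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We have $\gr A_0=\gr U$. The functional $\e^{\ot4}$ on $A^{\ot4}$ is invariant under braids, so $\e\mu J(a\ot b)=\e^{\ot4}(\iota a\ot\iota b)=\e(a)\e(b)$.

(2) The second formula is $\mu\iota(a)=\e(a)1$. For the first, let $\nu:A\ot(A\ot W)\to A\ot W$ be the action map of the free $A$-module in $\Y^0$. Since $A$ is commutative, $\nu\kappa=\nu(\mu\ot\id)$ on $(A\ot A)\ot(A\ot W)$. Evaluating on $\iota a\ot\iota w$ gives $\nu\iota J=\iota(\e\ot\id)$ on $A\ot W$. Apply this to $\iota'w$. As $\iota w$ is coinvariant, the left side is $\nu(1\ot\iota w)=\iota w$. So $w=(\e\ot\id)\iota'w$.

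(3) This is the definition of $J$, because $J$ fixes $\iota v\ot\iota w$.
\end{proof}

Let $\mathfrak D$ be the Lie algebra of natural endomorphisms $x$ of the forgetful functor such that $x_{V\ot W}=x_V\ot1+1\ot x_W$ under our identification. Let $\fl\subseteq\mathfrak D$ be the subalgebra of those that kill all coinvariant vectors. For $v\in V$, let $\varphi_v:M\to A\ot V$ be the morphism with $\varphi_v(1)=\iota'v$. Since $v=(\e\ot\id)\varphi_v(1)$, naturality gives
\begin{equation}\label{key}
xv=(\e\ot\id)\varphi_v(x\cdot1)-(\e x\ot\id)\iota'v\qquad(x\in\mathfrak D).
\end{equation}
Here $\e x$ is a functional on $A_0$. It lies in the tangent space $T$ of $\operatorname{Spec}A_0$ at $\e$, because $x$ acts on $A_0$ as a derivation.

\begin{lemma}\label{ell}
The map $\fl\to T$, $x\mapsto\e x$, is bijective. The Lie algebra $\fl$ is nilpotent and lowers the filtration of every object. If $N$ is its unipotent group, then $A_0\cong\OO(N)$, with $\e$ the evaluation at $1$. Moreover, $W^{\fl}=W^{\co}$ for all $W$, and $\iota'(V')\subseteq A_0\ot V'$ for every $\fl$-stable subspace $V'$ of an object.
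\end{lemma}

\begin{proof}
For $x\in\fl$, formula \eqref{key} reads $x=-(\e x\ot\id)\iota'$. So the map is injective and $x$ lowers the filtration. Given $\tau\in T$, Lemma \ref{iota} shows that $x=-(\tau\ot\id)\iota'$ belongs to $\fl$. Applying $\tau$ to $\mu_0\iota'(a)=\e(a)1$ gives $\e x=\tau$.

Now $\fl$ acts faithfully and nilpotently on some $A_{(i)}$, so it is nilpotent. The group $N$ acts on the affine space $\operatorname{Spec}A_0$. The orbit of $\e$ is open, closed and has trivial stabilizer. Hence $A_0\cong\OO(N)$. In particular, the functionals $\e x_1\cdots x_n$ with $n\ge0$ and $x_i\in\fl$ separate the points of $A_0$. Since $\fl$ kills $\iota'v$,
\[
(\e x_1\cdots x_n\ot\id)\iota'v=(-1)^nx_n\cdots x_1v.
\]
This gives the last assertion. It also shows that if $\fl v=0$, then $\iota'v=1\ot v$, so that $v$ is coinvariant.
\end{proof}

For $V\in\Y$, $v\in V$ and $f\in V^*$, define $c_{f,v}(w)=(f\ot\id)t(v\ot w)$. By (D1), $c_{f,v}\in\mathfrak D$. As $t$ is a morphism, $[x,c_{f,v}]=c_{f,xv}-c_{fx,v}$ for $x\in\mathfrak D$. So these elements span an ideal $\mathfrak c$ of $\mathfrak D$. Put
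\[
\fd=\fl+\mathfrak c,\qquad\fp=\{\,x\in\fd\mid\e x=0\text{ on }A_0\,\}.
\]
Both are Lie subalgebras, and $\fd=\fp\oplus\fl$ by Lemma \ref{ell}. For $a\in A$, write $\xi_a=c_{\e,a}$. It lies in $\fp$, because $(\e\ot\e)t=\e\mu_0t=0$.

\begin{lemma}\label{finite}
The Lie algebra $\fd$ is finite dimensional, the map $\fp\to M$, $x\mapsto x\cdot1$, is injective, and $\fl$ acts nilpotently on $\fd$.
\end{lemma}

\begin{proof}
By (D1) and naturality with respect to $\mu$, we have $\xi_{ab}=\e(a)\xi_b+\xi_a\e(b)$ for the product of $A_0$. So the $\xi_a$ span a space of dimension at most $d$. Naturality with respect to $\varphi_v$ and (D1) give
\[
t(v\ot w)=(\e\ot\id\ot\id)\bigl((\varphi_v\ot\id)t(1\ot w)-t_{13}(\iota'v\ot w)\bigr).
\]
Hence $c_{f,v}=c_{g,1}-\xi_a$, where $g=(\e\ot f)\varphi_v\in M^*$ and $a=(\id\ot f)\iota'v$. Since $1\in M$ is coinvariant, $c_{g,1}\in\fl$. Thus $\dim\fd\le2d$. The injectivity follows from \eqref{key}. It embeds the $\fl$-module $\fd/\fl$ in $M$, and this gives the last claim.
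\end{proof}

We have now defined an exact faithful functor $F:\Y\to\LL$ that satisfies Proposition \ref{deq} (1).

\begin{lemma}\label{closure}
Every $\fd$-stable subspace $V'$ of an object $V\in\Y$ is a subobject.
\end{lemma}

\begin{proof}
Let $W\in\Y$, and let $W'\subseteq W$ be $\fd$-stable. By the definition of $\mathfrak c$, the operator $t$ preserves $V\ot W'$. By symmetry it preserves $V'\ot W$, and hence it preserves $V'\ot W'$.

We claim that $J$ preserves $V'\ot W'$ too. In the original category $\Y$, a direct computation gives
\[
\iota(v\ot w)=(\mu\ot\id\ot\id)(\sigma_{A\ot V,A}\ot\id)(\iota v\ot\iota w).
\]
Rewrite this morphism by (D1), read it through our identification, and apply $\e$ to the factor $A_0$. By Lemma \ref{iota} we obtain
\[
J^{-1}(v\ot w)=(\e\ot\id\ot\e\ot\id)\,\Theta(\iota'v\ot\iota'w),
\]
where $\Theta$ is a power series in the operators $t_{ij}$ on $A_0\ot V\ot A_0\ot W$. By Lemma \ref{ell} and the first paragraph, $J^{-1}$ preserves $V'\ot W'$. Since $J^{-1}-\id$ is locally nilpotent, so does $J$.

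By (D1), the braiding on underlying spaces is $J\circ\mathrm{flip}\circ e^{t/2}\circ J^{-1}$. So it maps $A\ot V'$ into $V'\ot A$, and $V'\ot M$ into $M\ot V'$. The lemma follows from the identities
\[
uv=(\id\ot\e)\sigma_{A,V}(u\ot v),\qquad\rho(v)=\sigma_{V,M}(v\ot1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{deq}]
Part (1) has been noted. The functional $\e$ on $A_0$ is $\fp$-invariant, and the adjoint morphism $A_0\to\Ip(k)=\OO(N)$ is bijective by Lemma \ref{ell}. This is Part (2).

The object $M$ is generated by $1$. So by Lemma \ref{closure}, the map $\UU(\fp)\to M$, $u\mapsto u\cdot1$, is surjective. It is a coalgebra map for the coproduct $J^{-1}\Delta$ of $M$, and it is injective on $\fp$ by Lemma \ref{finite}. Hence it is bijective \cite[Lemma 5.3.3]{Mo}. A primitive element of $U$ is coinvariant in $M$, so it remains primitive for $J^{-1}\Delta$ and lies in $\fp\cdot1$. This proves Part (3).

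Applying Lemma \ref{closure} to graphs of linear maps shows that $F$ is full. Let $V\in\LL$. It is a quotient of $\UU(\fd)\ot_{\UU(\fl)}V$. As an $\fl$-module, $V$ embeds in a direct sum of copies of $\OO(N)=A_0$. So $V$ is a subquotient of a direct sum of copies of
\[
\UU(\fd)\ot_{\UU(\fl)}A_0\cong\bigl(\UU(\fd)/\UU(\fd)\fl\bigr)\ot A_0\cong F(M\ot A).
\]
By Lemma \ref{closure}, $V$ lies in the essential image of $F$. Thus $F$ is an equivalence.

It remains to prove Part (4). Regard $\lambda$ as a character of $\fp$. Take $\Lambda\in\Y$ with $F(\Lambda)=\Ip(\lambda)$, and let $e:\Ip(\lambda)\to\lambda$ be the counit of the adjunction. The morphism $\nu:A_0\ot\Lambda\to\Lambda$ adjoint to $\e\ot e$ makes $\Lambda$ an $A$-module in $\Y^0$. We claim that $\Lambda$ is also an $A$-module for the original associativity constraint.

Since $\xi_a\in\fp$, we have $(\e\ot e)t=g\ot e$, where $g(a)=\lambda(\xi_a)$. As $t$ is a morphism, $g$ is $\fp$-invariant. So $g=\e\psi$ for an endomorphism $\psi$ of the object $A$, and by adjunction $\nu t=\nu(\psi\ot\id)$. On $A_0\ot A_0\ot\Lambda$, put
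\[
\nu_3=\nu(\mu_0\ot\id)=\nu(\id\ot\nu),\qquad\psi_2=\id\ot\psi\ot\id.
\]
Then $\nu_3t_{12}=0$ and $\nu_3t_{23}=\nu_3\psi_2$. By naturality, $\psi_2$ commutes with $t_{12}$ and $t_{23}$. Therefore
\[
\nu_3\Phi(t_{12},t_{23})=\nu_3\Phi(0,\psi_2)=\nu_3,
\]
which proves the claim by (D1).

In particular, $\Lambda$ is a Hopf module over $U=A$. The subspace $A^+\Lambda$ is stable under the action of $U$ given by the Yetter-Drinfeld structure, so $\chi=\Lambda/A^+\Lambda$ is a $U$-module. By the fundamental theorem of Hopf modules \cite[Theorem 1.9.4]{Mo}, the morphism $\Lambda\to\IU(\chi)$ adjoint to the projection is bijective. Finally, $\dim\chi=\dim\Lambda^{\co}=\dim\Lambda^{\fl}=1$ by Lemma \ref{ell}.
\end{proof}

\end{document}
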